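# Pumping yields substructures: a short proof that emptiness is decidable for tree automata with local and global constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barguñó, Creus, Godoy, Jacquemard and Vacher proved that emptiness is decidable for tree automata that combine tests between brothers with Boolean combinations of global equality, disequality and counting constraints, all modulo a flat equational theory. We prove the full theorem in four short lemmas, using only Higman's and König's lemmas and without transforming the automaton. The main observation is that a pumped run, viewed as a coloured equivalence relation, is an induced substructure of the original run, and can be made to retain a prescribed bounded set of positions. Separately, we show that the problem is not primitive recursive.

## 1. Previous results and what is new

Bogaert and Tison [4] proved emptiness decidable for tree automata with equality and disequality tests between brothers. Filiot, Talbot and Tison [7] introduced global constraints. They showed that emptiness is EXPTIME-complete with equalities only, and in NEXPTIME with irreflexive disequalities only. Creus, Gascón and Godoy [5] gave a triple exponential bound for conjunctions of disequalities whose disequality relation is reflexive.

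The general problem was solved by Barguñó, Creus, Godoy, Jacquemard and Vacher [1, 2]. Their journal version [2] has the strongest statement and the simplest previous proof known to me. That proof uses nineteen lemmas, in three parts.

1. A replacement lemma handles flat theories (Lemma 2.1).
2. The automaton is transformed until its global constraint is a conjunction of positive equality and disequality atoms (Section 4.2). This uses "synonym" states, elimination of negative literals and class counts, a termination measure, counting states, and closure under union.
3. High runs of such automata are shortened by parallel pumping, which is related to a well-quasi-order on pairs of multisets of vectors (Section 5).

I keep two ideas from [1, 2]: replace all subruns along a cut defined by height, and find two comparable cuts by Higman's and König's lemmas. The following is new.

- **Part 2 disappears.** We prove that pumping produces an *induced substructure containing prescribed positions* (Lemma 4), a statement that does not mention the global constraint. Marking a few witnesses then handles negation, disjunction and both kinds of counting at once (Lemma 2). The witness argument is the one familiar from the Bernays–Schönfinkel class [3].
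- **The flat theory is handled by renaming variables.** Above the cut, the old and new terms are the same up to an injective renaming of variables. This replaces Part 1 and the induction on pairs of positions in Part 3. The tool is variable abstraction (Lemma 3), borrowed from unification theory [9, 11].
- **Cuts are compared directly.** They are structures of the same kind as runs, and an embedding of one cut in another specifies the pumping. No translation between pumping maps and multisets of vectors is needed.

Sections 2 and 3 contain the whole proof and use no result of [1, 2]. The normal form of Part 2 is of independent interest as an expressiveness result, and I do not reprove it.

Section 4 is not needed for the proof. It extends the theorem to all $\exists^*\forall^*$ global constraints and gives a non-primitive-recursive lower bound. The best lower bound recorded in [2] is EXPTIME-hardness.

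## 2. The theorem

**Terms.** Let $\Sigma$ be a finite ranked signature, and let $a\ge1$ bound its arities. We write $t|_p$ for the subterm of $t$ at position $p$, and $h(t)$ for the height of $t$. Constants and variables have height $0$. The *depth* of a position $p$ is its distance from the root, and its *height* is $h(t|_p)$.

**Flat theories.** An equation $l\approx l'$ is *flat* if $h(l)=h(l')\le1$ and its two sides contain the same variables. Let $E$ be a finite set of flat equations. We discard trivial equations $x\approx x$, so no side is a variable. A *step* replaces an instance of one side of an equation, anywhere in a term, by the corresponding instance of the other side. We write $s=_E s'$ if a sequence of zero or more steps leads from $s$ to $s'$. This relation is a congruence and is preserved by substitutions.

Corresponding instances $\sigma(l)$ and $\sigma(l')$ are either both constants, or both of height $1+\max_x h(\sigma(x))$. Here $x$ ranges over the variables of the equation, and $\max\emptyset=0$. Hence

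$$s=_E s'\quad\Longrightarrow\quad h(s)=h(s').\tag{1}$$

Steps also keep ground terms ground. So the class $[s]$ of a ground term $s$ is finite and computable.

**Runs.** An automaton is a tuple $\mathcal A=(Q,\Sigma,F,\Delta,E,C)$. It has a finite set $Q$ of states, final states $F\subseteq Q$, a global constraint $C$ described below, and a finite set $\Delta$ of rules

$$f(q_1,\dots,q_n)\xrightarrow{D}q.$$

Here $D$ is a set of *brother tests* $m\approx m'$ or $m\not\approx m'$, with $1\le m,m'\le n$.

A *run* $r$ on a ground term $t$ assigns a rule to each position. The target $q$ of that rule is the *state* of the position. If $p$ carries the rule displayed above, then:

- the symbol at $p$ must be $f$, and the children of $p$ must have states $q_1,\dots,q_n$;
- $t|_{pm}=_E t|_{pm'}$ must hold for each test $m\approx m'$ in $D$, and must fail for each test $m\not\approx m'$ in $D$.

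**Patterns.** A *pattern* over a finite set $\Gamma$ is a finite set with an equivalence relation $\sim$ and a colouring by elements of $\Gamma$. Every subset of a pattern is a pattern, with the induced relation and colours. An *embedding* is a colour-preserving injection $e$ such that $x\sim y\iff e(x)\sim e(y)$.

The pattern $S(r)$ of a run $r$ on $t$ consists of the positions of $t$, coloured by their states, with

$$p\sim p'\iff t|_p=_E t|_{p'}.$$

It does not record the edges of the tree.

**Global constraints.** The constraint $C$ is a Boolean combination of the following atoms, which are evaluated in patterns over $Q$.

- $q\approx q'$ says that $x\sim y$ for all distinct $x,y$ with respective colours $q,q'$.
- $q\not\approx q'$ says that $x\not\sim y$ for all such $x,y$. In both atoms $q=q'$ is allowed.
- The *counting atoms* are $\sum_q c_q|q|\ge b$ and $\sum_q c_q\|q\|\ge b$, with $c_q,b\in\mathbb N$. Here $|q|$ is the number of elements of colour $q$, and $\|q\|$ is the number of classes containing such an element.

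Upper bounds and equalities for these sums are Boolean combinations of counting atoms.

A run $r$ is *accepting* if its root state is in $F$ and $S(r)$ satisfies $C$. A term is *accepted* if it has an accepting run. This is the class $\mathrm{TABG}[\approx,\not\approx,\mathbb N]$, the most general class of ranked tree automata shown decidable in [2].

**Theorem 1** ([2], end of Section 5). *From $\mathcal A$ one can compute a number $N$ such that, if $\mathcal A$ accepts a term, then it accepts a term of height less than $N$. Consequently, emptiness is decidable.*

## 3. The proof

### 3.1 A few positions witness the global constraint

**Lemma 2.** *From $C$ one can compute $k$ with the following property. Every pattern $S$ satisfying $C$ has a subset $W$ of size at most $k$ such that every $X$ with $W\subseteq X\subseteq S$ satisfies $C$.*

*Proof.* Consider each atom of $C$ in turn.

If an atom $q\approx q'$ or $q\not\approx q'$ is true in $S$, it is true in every subset. If it is false, put a violating pair into $W$.

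If a counting atom with threshold $b$ is false in $S$, it is false in every subset. If it is true, put into $W$ at most $b$ elements that already make it true. This is possible because the sum is made of nonnegative integer contributions, one per element or one per occurring pair (colour, class). At most $b$ nonzero contributions suffice, and a single element secures each of them.

Now every atom has the same truth value in $X$ as in $S$. Take for $k$ the sum of the bounds $2$ or $b$ over all atoms. ∎

### 3.2 Low subterms behave like variables

Take a variable $x_K$ for each class $K$ of ground terms modulo $E$. For $i\ge0$ and a ground term $s=f(s_1,\dots,s_n)$, define

$$
\alpha_i(s)=
\begin{cases}
s & \text{if } h(s)=0,\\
x_{[s]} & \text{if } 0<h(s)\le i,\\
f(\alpha_i(s_1),\dots,\alpha_i(s_n)) & \text{if } h(s)>i.
\end{cases}
$$

**Lemma 3.** *For ground terms $s,s'$, we have $s=_E s'$ if and only if $\alpha_i(s)=_E\alpha_i(s')$.*

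*Proof.* For "if", substitute a member of $K$ for each $x_K$. This turns $\alpha_i(s)$ and $\alpha_i(s')$ into terms equivalent to $s$ and $s'$ respectively.

For "only if", it suffices to treat a single step from $s$ to $s'$. We use induction on their common height. If it is at most $i$, then $\alpha_i$ either fixes both terms or sends both to the same variable. Suppose it exceeds $i$.

For a step below the root, apply the induction hypothesis to the argument that changes. For a step at the root, $s=\sigma(l)$ and $s'=\sigma(l')$, where $l,l'$ are the sides of an equation and have height $1$. Their arguments are variables or constants, and $\alpha_i$ fixes constants. So $\alpha_i(s)=\tau(l)$ and $\alpha_i(s')=\tau(l')$, where $\tau(x)=\alpha_i(\sigma(x))$. ∎

### 3.3 Pumping yields a substructure

Fix a run $r$ on a term $t$ of height $H$, and a set $W$ of at most $k$ positions. For $0\le i\le H$, define:

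- the *top* $T_i$, the set of positions of height greater than $i$;
- the *cut* $U_i$, the set of topmost positions of height at most $i$.

The positions of $t$ are partitioned into $T_i$ and the subtrees rooted in $U_i$. The root and all children of top positions lie in $T_i\cup U_i$. A position of depth $H-i$ has height at most $i$, so

$$\text{all positions of } U_i \text{ have depth at most } H-i,\quad\text{and hence}\quad |U_i|\le a^{H-i}.\tag{2}$$

Make $U_i$ a pattern, with the relation $\sim$ of $S(r)$, by colouring each $u\in U_i$ with three items:

- (a) the rule at $u$;
- (b) whether $u$ has height exactly $i$;
- (c) the number $w(u)$ of positions of $W$ at or below $u$.

The set of colours $\Gamma=\Delta\times\{\text{yes},\text{no}\}\times\{0,\dots,k\}$ does not depend on $r$, $W$ or $i$.

**Lemma 4.** *Suppose that $j<i$ and that $e:U_i\to U_j$ is an embedding. Then there are a run $r'$ on a term of height less than $H$, with the same root state as $r$, and an embedding $S(r')\to S(r)$ whose image contains $W$.*

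*Proof.* Simultaneously for all $u\in U_i$, replace the subtree at $u$, with its rules, by a copy of the original subtree at $e(u)$, with its rules. Call the resulting term $t'$ and its labelling by rules $r'$. By (2), $h(t')\le(H-i)+j<H$.

*Step 1: the positions of height greater than $j$ in $t'$ are exactly those of $T_i$.*

The copied subtrees have height at most $j$. Conversely, start at $p\in T_i$ and repeatedly descend in $t$ to a highest child. This reaches some $u\in U_i$ of height exactly $i$, strictly below $p$. By (b), its replacement has height exactly $j$. So $p$ has height greater than $j$ in $t'$.

*Step 2: for all $p,p'\in T_i\cup U_i$,*

$$t|_p=_E t|_{p'}\iff t'|_p=_E t'|_{p'}.\tag{3}$$

For each non-leaf $u\in U_i$, let $\rho$ send the variable $x_{[t|_u]}$ to $x_{[t|_{e(u)}]}$. Since $e$ preserves and reflects $\sim$, this is a well-defined injective renaming. We claim that

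$$\alpha_j(t'|_p)=\rho\bigl(\alpha_i(t|_p)\bigr)\qquad\text{for all } p\in T_i\cup U_i.$$

For $p\in U_i$, item (a) shows that $t|_p$ and $t'|_p=t|_{e(p)}$ have the same root symbol. So either both sides are the same constant, or both are the variable $x_{[t|_{e(p)}]}$. The identity then propagates upwards through $T_i$: by Step 1, both abstractions keep the symbol at such a position and recurse on its children.

Both $\rho$ and its inverse preserve $=_E$. Lemma 3, applied with $i$ and with $j$, now gives (3).

*Step 3: $r'$ is a run with the same root state as $r$.*

The copied subtrees carry runs. By (a), every position of $T_i\cup U_i$ keeps its rule. So the root keeps its state, and the children of each top position have the required states. The brother tests at top positions hold by (3).

*Step 4: the embedding.*

Send each position of $t'$ to the position of $t$ that it came from:

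$$\varphi(p)=p\quad(p\in T_i),\qquad\qquad \varphi(uv)=e(u)v\quad(u\in U_i).$$

This map preserves states. It is injective, because the subtrees at the distinct positions $e(u)\in U_j$ are disjoint from each other and from $T_i\subseteq T_j$. To see that it preserves and reflects $\sim$, take two positions of $t'$.

- If both lie in $T_i$, use (3).
- If neither does, they carry the same subterms as their images.
- If exactly one does, then that one has height greater than $j$ and the other has height at most $j$. This holds in $t'$ by Step 1, and it also holds for their images in $t$. By (1), neither pair is equivalent.

Finally, by (c), the number of elements of $W$ in the image of $\varphi$ is

$$|W\cap T_i|+\sum_{u\in U_i}w(e(u))=|W\cap T_i|+\sum_{u\in U_i}w(u)=|W|.$$

So the image contains $W$. ∎

### 3.4 High runs have comparable cuts

A quasi-order is a *well-quasi-order* if every infinite sequence $x_0,x_1,\dots$ has $m<n$ with $x_m\le x_n$. Higman's lemma [8] states that the finite words over a well-quasi-order are well-quasi-ordered, where $v\le v'$ means that $v$ is, letter by letter, below some subsequence of $v'$.

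**Lemma 5.** *From a finite set $\Gamma$ and a number $a\ge1$ one can compute $N$ with the following property. In every sequence $S_0,\dots,S_N$ of patterns over $\Gamma$ with $|S_n|\le a^n$ for all $n$, some pattern embeds in a later one.*

*Proof.* Write each class of a pattern as the word of its colours, and the pattern as a word of these words, in any order. By Higman's lemma applied twice, $(\Gamma^*)^*$ is well-quasi-ordered. An inequality between two such codes sends distinct classes to distinct classes, and injects each class into its target preserving colours. It therefore gives an embedding. So in every infinite sequence of patterns, some pattern embeds in a later one.

Consider patterns up to isomorphism. Call a finite sequence *bad* if it obeys the size bounds and no pattern in it embeds in a later one. Under extension, the bad sequences form a finitely branching tree with no infinite branch. By König's lemma this tree is finite. For $n=0,1,2,\dots$, list the bad sequences $S_0,\dots,S_n$ by exhaustive search, and let $N$ be the first $n$ for which there are none. ∎

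### 3.5 Proof of Theorem 1

Compute $k$ by Lemma 2. Then compute $N$ by Lemma 5, for the colours $\Gamma$ of Section 3.3.

Let $r$ be an accepting run on a term of least possible height $H$, and suppose that $H\ge N$. Choose $W\subseteq S(r)$ by Lemma 2. By (2), Lemma 5 applies to the cuts $U_H,U_{H-1},\dots,U_{H-N}$. So some $U_i$ embeds in some $U_j$ with $j<i$.

Lemma 4 gives a run $r'$ of smaller height with the same root state, such that $S(r')$ is isomorphic to a subset of $S(r)$ containing $W$. By the choice of $W$, the pattern $S(r')$ satisfies $C$. Thus $r'$ is accepting, a contradiction. Hence $H<N$.

To decide emptiness, examine the finitely many ground terms of height less than $N$, with all their labellings by rules. Each labelling can be checked, because $=_E$ is decidable on ground terms. ∎

## 4. Two complements

### 4.1 First-order global constraints

The form of $C$ was used only in Lemma 2, and to evaluate $C$ in a given pattern.

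**Corollary 6.** *Theorem 1 remains true when $C$ is any sentence $\exists x_1\dots\exists x_k\,\forall y_1\dots\forall y_n\,\psi$, with $\psi$ quantifier-free over $=$, $\sim$ and a unary predicate for each state.*

*Proof.* Lemma 2 holds with $W$ a set of witnesses for $x_1,\dots,x_k$. ∎

### 4.2 No primitive recursive bound exists

The conclusion of [2] asks for the precise complexity of emptiness, with an algorithm that avoids Higman's lemma. The next result shows that no proof of Theorem 1 can give a primitive recursive bound $N$.

**Proposition 7.** *Emptiness is not decidable in primitive recursive time, even when $E=\emptyset$, arities are at most $2$, the only brother test is $1\approx2$, and $C$ is a single atom $d\not\approx d$.*

*Proof.* A *counter machine* has finitely many locations, counters and instructions $(\ell,\mathit{op},\ell')$. For a counter $z$, the possible operations are $\mathrm{inc}\,z$, $\mathrm{dec}\,z$ (enabled when $z>0$) and $\mathrm{zero}\,z$ (enabled when $z=0$). With *incrementing errors*, counters may also increase spontaneously at any time.

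We use a result of Demri and Lazić [6], which builds on Schnoebelen [12]. For machines with incrementing errors, it is not decidable in primitive recursive time whether an accepting location is reachable from the initial location $\ell_0$ with all counters zero.

Given a machine, take a constant $\#$ and a binary symbol for each instruction. The states are the locations, the counters, and two further states $d$ and $o$. Let $F=\{\ell_0\}$. Include the rule $\#\to q$ for every state $q$ except the non-accepting locations. For each instruction $\iota=(\ell,\mathit{op},\ell')$, include the following rules, all with the test $1\approx2$:

- $\iota(\ell',z)\to\ell$ if $\mathit{op}=\mathrm{inc}\,z$, and $\iota(\ell',o)\to\ell$ if $\mathit{op}$ is not an increment;
- $\iota(z,o)\to z$ for every counter $z$ with $\mathit{op}\ne\mathrm{zero}\,z$;
- $\iota(d,o)\to z$ if $\mathit{op}=\mathrm{dec}\,z$;
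- $\iota(o,o)\to o$ and $\iota(o,o)\to d$.

Consider a run with root state $\ell_0$. The brother tests force two subterms to be equal exactly when they have the same depth. So the term spells a sequence of instructions from the root down, and $d\not\approx d$ says that each depth has at most one position in state $d$.

Each depth has exactly one position whose state is a location. Read the number of positions in state $z$ at that depth as the value of counter $z$. Moving down one level executes increments and zero tests exactly. A decrement is always enabled, and either lowers a positive counter by one or leaves the counter unchanged. The latter amounts to an incrementing error followed by a decrement. So an accepting run gives an accepting computation with errors.

Conversely, take an accepting computation with errors. Execute the same instructions without errors, except that a decrement at zero does nothing. The counters never exceed their values in the given computation, so all zero tests succeed. The rules above realize this execution, level by level, as an accepting run. The reduction takes polynomial time. ∎

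The same construction shows that Corollary 6 fails if a $\forall\exists$ conjunct is allowed. Add a state $g$, with the rules $\#\to g$ and $\iota(o,o)\to g$ for all $\iota$. For decrements, use $\iota(\ell',g)\to\ell$ in place of $\iota(\ell',o)\to\ell$. All binary rules still carry the test $1\approx2$. The extra constraint

$$\forall x\,\exists y\,\bigl(g(x)\rightarrow (d(y)\wedge x\sim y)\bigr)$$

forces every decrement to lower its counter. The automaton then simulates an error-free counter machine, so emptiness becomes undecidable [10].

Proposition 7 does not determine the exact complexity of emptiness, and it says nothing about automata without brother tests.
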